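# The largest Lyapunov exponent of dilute hard sphere gases to all orders in the inverse logarithm of the density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest Lyapunov exponent of a dilute equilibrium gas of hard spheres, in any dimension $d\ge2$, up to an error that vanishes as a power of the density. The only assumption is molecular chaos, in the form of Kac's collision process. Deviations follow the exact hard sphere rules, and the limit of long times is taken before that of many particles. The exponent follows from the leading eigenvalue of a one-particle operator that does not depend on the density. Its expansion in the inverse logarithm of the density is shown to converge, and it begins with the two terms found for disks by van Zon and van Beijeren. Matching upper and lower bounds replace their assumption of a pulled front. We give the next coefficient in terms of a variance and show that it is strictly positive.

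## I. Introduction

A collision between hard spheres magnifies a small difference between two trajectories by roughly the ratio of the mean free path to the diameter. Repeated collisions make the difference grow exponentially, at a rate $\lambda^+$ called the largest Lyapunov exponent. We consider $N$ identical spheres of diameter $a$ in $d$ dimensions, in equilibrium at number density $n$. The mean collision frequency is $\bar\nu$, and
$$\tilde n=na^d,\qquad L=|\ln\tilde n|,\qquad \vartheta=1/L .$$

The estimate $\lambda^+\sim\bar\nu L$ goes back to Krylov [1]. Van Zon, van Beijeren and Dellago [2] identified the prefactor as the speed of a front in the distribution of the logarithms of the deviations, the clock values. The velocity dependence of the collision frequency was included in Ref. [3]. Van Zon and van Beijeren [4] then derived a generalized Boltzmann equation for disks and obtained
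$$\lambda^+\approx4.732\,\bar\nu\,[\,L-2.48+O(\vartheta)\,].\tag{1}$$
We know of no later analytic result that goes beyond this order. Besides molecular chaos, the derivation takes $N$ infinite from the start, truncates the equation after first order in $\vartheta$, and assumes that the front is pulled [5]. Three dimensions were left open. The truncation matters because $\vartheta$ is still about $0.1$ at $\tilde n=10^{-4}$.

Here we keep molecular chaos and remove the other restrictions. Let $\lambda_N$ be the exponent of the $N$-particle process defined in Sec. II, and let $\Lambda(s,\theta)$ be the leading eigenvalue of the operator in Eq. (13). Put
$$\lambda_*=\min\{\,s/\theta:\ \Lambda(s,\theta)=\tilde n^{\theta},\ \theta>0\,\},\tag{2}$$
where $(s,\theta)$ ranges over a neighborhood of a point $(s_0,0)$ specified in Sec. IV. We prove that for each $d\ge2$ there are $\kappa,C>0$ such that, for all sufficiently small $\tilde n$,
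$$\limsup_{N\to\infty}|\lambda_N-\lambda_*|\le C\bar\nu\,\tilde n^{\kappa},\tag{3}$$
and that $\lambda_*$ is the sum of a convergent series
$$\lambda_*=w\bar\nu\,[\,L+b_0+b_1\vartheta+b_2\vartheta^2+\cdots],\qquad b_1>0 .\tag{4}$$

Formulas of the type (2) are familiar from branching random walks [6] and polymers on trees [7]. Cook and Derrida [8] used them for sparse random matrices, and moment operators like ours are standard for matrix products [9]. Two things have to be added for the gas. The terms neglected in the deviation dynamics must be controlled, although $\tilde n^\theta$ is not small at the relevant $\theta$. Cancellations between the deviations of colliding particles must also be excluded, for all times at finite $N$. We achieve the latter by treating the tangent map as a polynomial in selected collision times.

Section II defines the dynamics. In Sec. III we study the one-particle operator, and in Sec. IV we use it to follow deviations on a collision tree. The two halves of Eq. (3) are proved in Secs. V and VI. The coefficients in Eq. (4) are worked out in Sec. VII, and Sec. VIII discusses what remains open.

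## II. Chaos in hard sphere gases

We measure velocities in units of the thermal velocity and lengths in units of $1/(na^{d-1})$. The diameter is then $\tilde n$, and the Maxwellian $\varphi$ is the standard Gaussian. Positive constants $C,c$ depend only on $d$, whereas $C_*,c_*$ may also depend on $\tilde n$. The density is small and fixed, and $o(1)$ refers to $N\to\infty$.

### A. Collisions and deviations

Molecular chaos means that the velocities follow Kac's process [10]. Consider a pair with velocities $v=v_i$ and $v_*=v_j$, and put $g=v-v_*$. It collides with unit normal $\sigma$ at rate $N^{-1}|g_\sigma|\,d\sigma$, where $g_\sigma=g\cdot\sigma<0$. The outgoing velocities are
$$v_1'=v-g_\sigma\sigma,\qquad v_2'=v_*+g_\sigma\sigma .$$
Initially the velocities are independent and Maxwellian, which is a stationary state. The collision frequency in a Maxwellian background, $\nu(v)=\int\varphi(v_*)|g_\sigma|\,d\sigma\,dv_*$, is comparable to $1+|v|$.

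Each particle carries position and velocity deviations $\xi=(r,u)$, with norm $|\xi|=|r|+|u|$. A free flight acts as $S_t(r,u)=(r+tu,u)$. The exact collision rule [11,3] is
$$\xi_i'=J_1\xi_i+J_2\xi_j,\qquad \xi_j'=J_2\xi_i+J_1\xi_j,\tag{5}$$
where $J_1=1-J_2$ and
$$J_2(r,u)=(r_\sigma\sigma,\ u_\sigma\sigma+\tilde n^{-1}Qr),\qquad Qe=y+\frac{g\cdot y}{g_\sigma}\,\sigma,\qquad y=g_\sigma e-e_\sigma g .\tag{6}$$
Subscripts $\sigma$ and $\perp$ denote components along and orthogonal to $\sigma$. Random collisions were combined with exact tangent dynamics in the simulations of Dellago and Posch [12].

Let $\Phi_t$ be the resulting linear map of all deviations. By subadditivity, the mean of the almost sure growth rate is
$$\lambda_N=\lim_{t\to\infty}t^{-1}\,\mathrm E\ln\|\Phi_t\|=\inf_{t>0}t^{-1}\,\mathrm E\ln\|\Phi_t\| .\tag{7}$$

Write $\cos\phi=|g_\sigma|/|g|$. The matrix $Q$ annihilates $g$. Its other singular values are $|g|/\cos\phi$ in the plane of $g$ and $\sigma$, and $|g|\cos\phi$ orthogonal to that plane. Hence
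$$\|Q\|=|g|/\cos\phi,\qquad |Qe|\ge|g\wedge e|\cos\phi .\tag{8}$$

We call a collision *soft* if $|v_*|\le1$ and $\frac12\min(1,|g|)\le|g_\sigma|\le1$. For a given partner with $|v_*|\le1$, soft collisions satisfy
$$|v_2'|\le2,\qquad |Qe|\ge\frac{|g\wedge e|}{2\max(1,|g|)},\qquad \int_{\rm soft}|g_\sigma|\,d\sigma\ge c\min(|g|,|g|^{-1}).\tag{9}$$

A deviation of the whole gas is *admissible* if $\mathbf r=(r_1,\dots,r_N)\neq0$ and
$$\sum r_i=\sum u_i=0,\qquad \sum v_i\cdot r_i=\sum v_i\cdot u_i=0,\qquad \sum r_i\cdot u_i\ge0 .$$
Free flights preserve these conditions, and so do collisions. To see the latter, let $\mathbf R$ be the reflection along $\sigma$. A collision fixes $\xi_i+\xi_j$ and maps the relative quantities $(g,r,u)$ to $(\mathbf Rg,\mathbf Rr,\mathbf Ru-2Qr/\tilde n)$, while Eq. (6) gives $\mathbf Rg\cdot Qe=0$ and $\mathbf Re\cdot Qe=|y|^2/g_\sigma\le0$. It follows that the Euclidean norm $\|\mathbf r\|$ of an admissible deviation never decreases. This is the usual monotonicity of semidispersing billiards [13].

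### B. Regular states

Let $W(v)=e^{|v|^2/200}$, let $\mu$ be the empirical velocity distribution, and let $\mathcal W_1$ be the Wasserstein distance. A state is *regular* if
$$\mathcal W_1(\mu,\varphi)\le N^{-1/(2d)},\qquad \int W^3d\mu\le2\int W^3\varphi\,dv .$$
In a regular state all speeds are at most $C\sqrt{\ln N}$.

For independent Gaussian samples, $\mathrm P(\mathcal W_1\ge x)\le C\exp(-cNx^{d+1})$ for $x\le1$ [14, Theorem 2]. Since $W^3$ has a finite twentieth moment, the second condition fails with probability at most $CN^{-10}$.

An irregular state visited before time $N$ is either present at that time or left by a collision. The total collision rate has root mean square $O(N)$. Stationarity and the Cauchy–Schwarz inequality therefore give
$$\mathrm P(\text{an irregular state occurs during }[0,N])\le CN^{-3}.\tag{10}$$

## III. Generalized Boltzmann operator

### A. Definition and bounds

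The average over the next collision of a particle with velocity $v$ is $\langle Y\rangle=\nu^{-1}\int\varphi(v_*)|g_\sigma|Y\,d\sigma\,dv_*$. For any unit vector $e$, Eq. (8) gives
$$\langle\|Q\|\rangle\le C\nu,\qquad \langle|Qe|^{-1/2}\rangle\le C,\tag{11}$$
because $|g\wedge e|$ is the length of a shifted Gaussian vector in $d-1$ dimensions. We also have, for $Y\ge0$,
$$\big\langle Y\,[W(v_1')+W(v_2')]\big\rangle\le C\nu^{-1/2}\,W(v)\,\langle Y^2\rangle^{1/2}.\tag{12}$$
To prove this, use energy conservation in the form $W(v_1')=W(v)W(v_*)/W(v_2')$. The variable $|g|\sin\phi=|v_2'-v|=|v_1'-v_*|$ has a bounded density under $|g_\sigma|d\sigma$. By the triangle inequality, $\int|g_\sigma|W(v_k')^{-2}d\sigma\le C$ for $k=1,2$. Thus $\langle W(v_k')^2\rangle\le CW^2/\nu$, and Cauchy–Schwarz gives Eq. (12).

To leading order in $\tilde n$, a flight of duration $\tau$ followed by a collision turns $u$ into $\mp\tau Qu/\tilde n$. Averaging $e^{-s\tau}|\tau Qe|^\theta$ leads to the operator
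$$(T_{s,\theta}h)(v,e)=\frac{\nu\,\Gamma(1+\theta)}{(\nu+s)^{1+\theta}}\left\langle|Qe|^\theta\sum_{k=1,2}h\Big(v_k',\frac{Qe}{|Qe|}\Big)\right\rangle .\tag{13}$$
It acts on measurable functions that are even in $e$, with norm $\sup|h|/W$. By Eqs. (11) and (12), it is bounded and analytic for complex $s$ near $[0,\infty)$ and $|\mathrm{Re}\,\theta|<1/4$. Locally uniformly in these parameters,
$$|T_{s,\theta}h|\le C\nu^{-1/4}W\,\|h\| .\tag{14}$$

### B. The leading eigenvalue

First let $\theta=0$ and $s\ge0$. On functions of $v$ alone the operator is $(\nu+s)^{-1}K$, where $KA=\nu\langle A(v_1')+A(v_2')\rangle$. This is the operator of Refs. [3,4].

The laws of $v_k'-v$ have densities that depend continuously on $v$ in weighted $L^1$, since $v$ enters only through $\varphi(v-g)$. Together with Eq. (14), this makes the operator compact on continuous functions of $v$. As $T_{s,0}1$ is bounded away from zero, the Krein–Rutman theorem provides an eigenvalue $\Lambda>0$ with an eigenfunction $A\ge0$. The density of $v_1'$ is positive, so $A>0$.

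Now $Ph=T_{s,0}(Ah)/(\Lambda A)$ is a Markov operator on the states $(v,\pm e)$. By Eq. (14), the function $U=W/A$ tends to infinity with $|v|$ and satisfies $PU\le U/2+\text{const}$. We use Harris' theorem [15] in the following form. If such a drift condition holds, and the transition probabilities from each sublevel set of $U$ dominate a fixed nonzero measure, then the chain converges exponentially in the supremum norm with weight $1+U$.

We verify the second hypothesis for $P^2$, using only the term $k=1$. Given $v$, the value of $v_1'$ fixes $\sigma$ and $g_\sigma$, and $g_\perp$ remains Gaussian. If $e_\sigma\ne0$, we may replace $g_\perp$ by the variable $y=g_\sigma e_\perp-e_\sigma g_\perp$. The equation $Qe=te'$ with $t\neq0$ then has the unique solution
$$y=te'_\perp,\qquad t=g_\sigma\,(e_\perp\cdot e'_\perp-e_\sigma e'_\sigma)/|e'_\perp|^2 .$$
So $P$ has a component whose density is positive and jointly continuous wherever $v_1'-v$, $e_\sigma$, $e'_\perp$ and $t$ are nonzero. This excludes a null set of final states for each initial state, and conversely. The corresponding two-step density is everywhere positive and, by Fatou's lemma, lower semicontinuous. It is therefore bounded below on compact sets, as required.

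Thus $\Lambda$ is a simple dominant eigenvalue of $T_{s,0}$, with a spectral gap. Analytic perturbation theory [16] extends it to an analytic function $\Lambda(s,\theta)$. In a neighborhood of any point $(s,0)$ there is also an eigenfunction $h$ with
$$\|\Lambda^{-m}T_{s,\theta}^m1-h\|\le Ce^{-cm}.\tag{15}$$
For real parameters $h$ is nonnegative and invariant under joint rotations of $v$ and $e$. At $\theta=0$ it is a positive multiple of $A$. By shrinking the neighborhood we can therefore keep $h\ge c$ on any prescribed bounded set of velocities.

### C. Continuity of the eigenfunction

With $g$ as integration variable, $Q$ does not depend on $v$. Differentiating Eq. (13) with respect to $v$ then either differentiates the test function or inserts a factor bounded by $C(1+|v_*|)$. Equation (12) gives $|\nabla_vT^m1|\le C^mW$.

A rotation of $e$ is equivalent to the inverse rotation of $v$. With Eq. (15) this yields
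$$|h(v,e)-h(v,e')|\le CW\,(e^{-cm}+C^m\nu|e-e'|).$$
Optimizing over $m$ bounds the left side by $CW(\nu|e-e'|)^\alpha$ for some $\alpha>0$, and we may take $\alpha\le1/20$.

For $0<\theta\le\alpha$, extend the eigenfunction by $h(v,u)=|u|^\theta h(v,u/|u|)$. It is continuous, and
$$|h(v,u')-h(v,u)|\le C\,W\nu^\alpha\,|u|^{\theta-\alpha}|u'-u|^\alpha .\tag{16}$$
For $|u'-u|\le|u|/2$ this follows from the preceding bound. Otherwise it follows from $h\le CW|u|^\theta$.

## IV. Front propagation

### A. The selected speed

Put $\ell=-\ln\Lambda$, and let subscripts $s,\theta$ denote derivatives. The operator $K$ is symmetric in $L^2(\varphi)$ and has a nonnegative kernel. Its positive eigenfunction therefore optimizes the Rayleigh quotient:
$$e^{\ell(s,0)}=\inf_{(A,KA)>0}\frac{(A,(\nu+s)A)}{(A,KA)} .\tag{17}$$
This function is concave in $s$. It equals $1/2$ at $s=0$, where $A=1$, and it is at least $c\sqrt s$ by Eq. (12). Hence, at $\theta=0$, we have $\ell_s>0$, $\ell_{ss}<0$, $s\ell_s\le1$ and $\ell\to\infty$. The equation $s\ell_s=\ell$ thus has exactly one solution $s_0>0$. From now on we work near $(s_0,0)$.

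Define
$$f=\theta L-\ell,\qquad \Sigma=s\ell_s+\theta\ell_\theta-\ell .$$
The constraint in Eq. (2) and the stationarity of $s/\theta$ read
$$f=0,\qquad\Sigma=0 .\tag{18}$$
A solution is a minimum, since $\ln\Lambda=\lim m^{-1}\ln T^m1$ is convex by Hölder's inequality.

At $(s_0,0)$ we have $\Sigma_s=s_0\ell_{ss}<0$, so the second equation defines an analytic function $s(\theta)$. The first becomes $\vartheta=\theta/\ell(s(\theta),\theta)$, which has an analytic inverse because $\ell(s_0,0)>0$. We call the solution $(s_*,\theta_*)$. Then $\theta_*$ is of order $\vartheta$, and $\vartheta\lambda_*=s_*/\ell(s_*,\theta_*)$ is analytic at $\vartheta=0$. This proves the convergence of the series (4).

### B. Exact deviations on a collision tree

In the *Boltzmann tree*, each particle collides with fresh Maxwellian partners, and both outgoing particles continue independently. A path of $m$ collisions is a choice $k_1,\dots,k_m\in\{1,2\}$. It ends at time $t_m=\tau_1+\dots+\tau_m$ and carries the vector
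$$\xi^{(m)}=J_{k_m}S_{\tau_m}\cdots J_{k_1}S_{\tau_1}\xi .$$
One step, with the full matrices (6), is described by
$$(\mathcal T\psi)(v,\xi)=\mathrm E\sum_k e^{-s\tau}\psi(v_k',\tilde nJ_kS_\tau\xi).$$

To compare $\mathcal T$ with $T$ for $0<\theta\le\alpha$, we use three functions of degree $\theta$ in $\xi$:
$$H=h(v,u),\qquad B=W|\xi|^\theta,\qquad D=B\,(|r|/|\xi|)^\alpha .$$
They satisfy
$$\mathcal TB\le C\nu^{-1/4}B,\qquad \mathcal TD\le C\tilde n^\alpha B,\qquad |\mathcal TH-\Lambda H|\le C(D+\tilde n^\alpha B).\tag{19}$$

For the proof take $|\xi|=1$, and write $\rho=r+\tau u$ and $\xi'=(r',u')=\tilde nJ_kS_\tau\xi$. Then $|r'|\le\tilde n|\rho|$, and $u'$ differs from $\mp Q\rho$ by at most $\tilde n|u|$. In particular $|\xi'|\le C(1+\tau)(1+\|Q\|)$, so the first inequality follows from Eqs. (11) and (12).

For the second, distinguish whether or not $|Q\rho|\ge2\tilde n|u|$. In both cases
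$$\frac{|r'|}{|\xi'|}\le\frac{2\tilde n(|\rho|+|u|)}{|Q\rho|}\le\frac{2\tilde n\,(1+|\tau-\tau_0|^{-1})}{|Q\hat\rho|},$$
where $\hat\rho=\rho/|\rho|$ and $\tau_0$ minimizes $|r+\tau u|$ over the real line. We have $\mathrm E|\tau-\tau_0|^{-1/2}\le C\nu^{1/2}$. By Hölder's inequality and Eq. (11), the root mean square of $|\xi'|^\theta(|r'|/|\xi'|)^\alpha$ is at most $C\tilde n^\alpha\nu^{2\alpha}$. Equation (12) absorbs the power of $\nu$.

The third inequality follows from the first if $|u|<1/2$, since then $D\ge cB$. Otherwise note that replacing $u'$ by $\mp\tau Qu$ turns $\mathcal TH$ into exactly $\Lambda H$. By Eq. (16) the error in each term is at most
$$CW(v_k')\,\nu(v_k')^\alpha\,|\tau Qu|^{\theta-\alpha}(1+\|Q\|)^\alpha\,(\tilde n+|r|)^\alpha .$$
The product of the three middle factors has root mean square at most $C\nu^{3\alpha}$, and Eq. (12) applies again. This proves Eq. (19).

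Now let $G=C_1D+C_2\tilde n^\alpha B$. Outside a fixed ball of velocities $\mathcal TB\le\Lambda B/2$, and inside it $B\le C(H+D)$. Therefore
$$|\mathcal TH-\Lambda H|+\mathcal TG\le CD+(C+CC_1+\tfrac12\Lambda C_2)\tilde n^\alpha B+CC_2\tilde n^\alpha(H+D).$$
Choose first $C_1$ large, then $C_2$ large, and then $\tilde n$ small. The right side is then at most $\frac34\Lambda G+C\tilde n^\alpha H$. For $H_\pm=H\pm G$ we obtain
$$\mathcal TH_+\le\Lambda e^{\delta}H_+,\qquad \mathcal TH_-\ge\Lambda e^{-\delta}H_-,\qquad \delta=C\tilde n^\alpha .\tag{20}$$

Let $\chi$ be the indicator of $\{|v|\le2,\ |r|\le|u|/2\}$. For $|v|\le R\le\tilde n^{-1/2}$ we have
$$\mathcal T(\chi B)\ge c_RB,\tag{21}$$
with $c_R>0$ depending only on $R$ and $d$. Indeed, $|\rho|\ge c|\xi|$ on a set of $\tau\in[0,1]$ of measure at least $c$. The partners with $|v_*|\le1$ and $|g\wedge\hat\rho|\ge1/2$ have probability at least $c$. A soft collision with one of them gives $|Q\rho|\ge c|\xi|/\nu\gg\tilde n|\xi|$, so $\chi=1$ on the branch $k=2$.

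We use Eq. (21) at both ends of a path. At the beginning it gives $\mathcal TH_-\ge cB$ for $|v|\le2$, because $H\ge c\chi B$ and $\mathcal TG\le C\tilde n^\alpha B$. At the end it gives $H_-\le C_*\mathcal T(\chi B)$, because Eq. (14) makes $H_-$ negative for $\nu>C\tilde n^{-4\alpha}$. Iterating Eq. (20), we find for $|v|\le2$ and $|\xi|=1$
$$c_*e^{m(f-\delta)}\le\mathrm E\sum_{\rm paths}\chi\,|\xi^{(m)}|^\theta e^{-st_m}\le\mathrm E\sum_{\rm paths}|\xi^{(m)}|^\theta e^{-st_m}\le C_*e^{m(f+\delta)},\tag{22}$$
where $\chi$ is evaluated at the end of the path.

### C. The number of fast paths

Put $\eta=\sqrt\delta$, which is much smaller than $\theta_*$. We apply Eq. (22) at the point $(s_*-C_4\eta,\theta_*)$, with $C_4$ still to be chosen, and evaluate all derivatives there.

The second derivatives of $f$ are bounded uniformly in $\tilde n$. Use the upper bound in Eq. (22) with $s$ or $\theta$ shifted by $\pm\eta$. It shows that the paths violating
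$$|t_m-m\ell_s|\le C_3\eta m,\qquad \big|\ln|\xi^{(m)}|-mf_\theta\big|\le C_3\eta m\tag{23}$$
contribute at most $C_*e^{m(f+C\delta-C_3\delta)}$. For large $C_3$, chosen independently of $C_4$, this is negligible compared with the lower bound as $m\to\infty$.

Dividing by the largest weight allowed by Eq. (23), we see that the mean number of paths with $\chi=1$ that obey it is at least $c_*e^{m(\Sigma-CC_3\eta)}$. By Eq. (18) and $\Sigma_s\le-c$,
$$\Sigma\ge cC_4\eta,\qquad f_\theta/\ell_s=\lambda_*+O(L\eta).$$

Set $t_0=m(\ell_s+C_3\eta)+1$ and $\lambda'=\lambda_*-C_5L\eta$. We call a path *fast* if:

* its first $m$ collisions occur before $t_0-1$;
* its next collision lies in $[t_0-1,t_0-\frac12]$, is soft, and has $|g|\le3$;
* neither particle leaving that collision collides again before $t_0$;
* the matrix $Q$ of that collision satisfies $|Qr|\ge2e^{\lambda't_0}|\xi|$, where $r$ is the position part of $S_{t_0-t_m}\xi^{(m)}$.

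For a path with $\chi=1$ obeying Eq. (23), we have $|r|\ge|\xi^{(m)}|/3$. With probability at least $ce^{-CC_3\eta m}$ it has the first three properties together with $|Qr|\ge c|r|$. Choose $C_4$ large and then $C_5$ large. The mean number of fast paths then tends to infinity with $m$, uniformly in $|v|\le2$ and $\xi\ne0$.

Fix any sufficiently large $m$. We further require that all speeds in the collisions of a fast path are at most $R_m$, that all $|g_\sigma|\ge1/R_m$, and that the last partner has speed at most $1-1/R_m$. The probability of a violation tends to zero uniformly as $R_m\to\infty$. So for large $R_m$ the number $\mathcal N$ of fast paths satisfies
$$\mathrm E\,\mathcal N\ge2,\qquad \mathcal N\le2^m .\tag{24}$$
Along these paths the matrix products are uniformly Lipschitz in the velocities.

## V. Upper bound for the $N$-particle gas

By Eq. (5), a deviation initially on one particle evolves into a sum of path vectors, also in the finite gas. Since $\theta\le1$, the $\theta$-th power of its norm is at most the sum of the $\theta$-th powers of their norms.

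Take $\theta=\theta_*$ and $s=s_*+C\delta$, with $C$ so large that $f\le-3\delta$. Define
$$(\mathcal K_\mu\psi)(v,\xi)=\int\mu(dv_*)\,|g_\sigma|\,d\sigma\sum_k\psi(v_k',J_k\xi).$$
Uniformly in $(v,\xi)$ and in regular states,
$$|\mathcal K_\mu H_+-\mathcal K_\varphi H_+|\le o(1)\,\nu B .\tag{25}$$
For large $|v|$ this holds because both terms are at most $C_*\nu^{1/2+\theta}B$; the proof of Eq. (12) applies equally to $\mu$. For bounded $v$ and $|\xi|=1$, the integral over $\sigma$ is jointly continuous in $(v,\xi,v_*)$ and bounded by a multiple of $W(v_*)^2$. The two regularity conditions then give uniform convergence.

In a regular state the collision rate of a particle is $\nu(v)+o(1)$, uniformly in $v$. Consider a path that has reached $(v,\xi)$, and let $\tau$ be the time to its next collision. The conditional expectation of $e^{-(s+\delta)\tau}\sum_kH_+(v_k',J_kS_\tau\xi)$, restricted to regular evolution, is at most
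$$\int_0^\infty e^{-(\nu+s)\tau}\,[\mathcal K_\varphi H_++o(1)\nu B](v,S_\tau\xi)\,d\tau\le(e^{f+\delta}+o(1))H_+\le e^{-\delta}H_+ .$$
Here we used Eqs. (20) and (25), and $H_+\ge c_*B$.

The sum over path lengths is therefore bounded by a geometric series. Including the final flight and summing over the $2dN$ initial basis vectors, we get at time $t=N$
$$\mathrm E\big[\|\Phi_N\|^\theta;\ \text{regular evolution}\big]\le C_*N^2e^{(s+\delta)N}.$$

On any trajectory, $\ln\|\Phi_N\|\le N+\sum\ln(C+C\|Q\|/\tilde n)$, where the sum runs over collisions. By stationarity this bound has root mean square at most $C_*N^2$. By Eq. (10), irregular evolutions thus add at most $C_*N^{1/2}$ to $\mathrm E\ln\|\Phi_N\|$. Jensen's inequality and Eq. (7) give
$$\limsup_{N\to\infty}\lambda_N\le(s+\delta)/\theta_*\le\lambda_*+CL\delta .\tag{26}$$

## VI. Lower bound for the $N$-particle gas

Let $\gamma=1/(40d)$, and consider $M=\lceil N^{2\gamma}\rceil$ consecutive blocks of duration $t_0$. We start from any admissible deviation, which may depend on the past. Our aim is to show that $\ln\|\mathbf r\|$ gains almost $\lambda't_0$ per block.

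### A. Eliminating cancellations

A collision is *terminal* if it occurs in the last unit of time of a block and neither partner collides again in that block. Let $\zeta$ be the time from this collision to the end of the block. We can vary $\zeta$ in an interval $(0,\zeta_{\max})$ without changing any collision velocities. The endpoint is set by the unit window or by an earlier, nonterminal collision of a partner. We call a terminal collision *movable* if $\zeta_{\max}\ge1/2$.

Let $\hat\Phi_q$ be the tangent map of block $q$ with the terminal collisions left out. The true map is $\hat\Phi_q$ followed by one factor $F(\zeta)$ for each terminal collision. These factors act on disjoint pairs. If $(r,u)=\xi_i-\xi_j$, the factor subtracts from $\xi_i$, and adds to $\xi_j$, the vector
$$S_\zeta J_2S_{-\zeta}(r,u)=(r_\sigma\sigma,u_\sigma\sigma)+\tilde n^{-1}(\zeta z,z),\qquad z=Q(r-\zeta u).$$
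So $F$ is quadratic in $\zeta$. Its derivative $F'(0)$ *sets all other particles' deviations to zero* and gives the pair the vectors
$$\mp\tilde n^{-1}(Qr,-Qu).\tag{27}$$

A *chain* from block $p$ is a choice of one movable collision in each block $q=p,\dots,M$. With $\psi_{p-1}$ the actual deviation at the start of block $p$, define
$$\psi_q=F_q'(0)\,\hat\Phi_q\,\psi_{q-1}.$$
Then $\psi_M$ is the coefficient of $\zeta_p\cdots\zeta_M$ in the final deviation. It does not depend on the other terminal times in these blocks, because their factors act on vanishing components.

The chain is *successful* if $|g|\le\ln N$ in its first collision, $|g|\le4$ in the others, and the position part of $\psi_M$ has norm at least $e^{\lambda't_0(M-p)}\|\mathbf r(0)\|/N$.

Let $\mathcal H_p$ record the whole history up to time $Mt_0$, except for the times of the terminal collisions in blocks $p,\dots,M$. It determines whether a successful chain from block $p$ exists. We claim that if one exists, then
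$$\mathrm E\left[\ln\frac{\|\mathbf r(Mt_0)\|}{\|\mathbf r(0)\|}\,\Big|\,\mathcal H_p\right]\ge\lambda't_0(M-p)-CM-C\ln N,\tag{28}$$
with $C$ independent of $t_0$.

Given $\mathcal H_p$, the hidden times range over a product of intervals. Their density is proportional to $\exp(-\int\Omega\,dt)$, where $\Omega\propto N^{-1}\sum_{i<j}|v_i-v_j|$ is the total collision rate. One collision changes $\Omega$ by at most $C|g|$. Given all the other times, the time of a movable collision therefore has a density bounded by $\varrho=C(1+|g|)$.

For any vector polynomial $\Pi$ of degree at most two, this implies the Mahler-type inequality [17]
$$\mathrm E\ln\|\Pi(\zeta)\|\ge\ln\|\Pi'(0)\|-C-2\ln\varrho .$$
To see it, project on the direction of $\Pi'(0)$ and factor the result as $a_0\prod_i(\zeta-z_i)$. Then use $\mathrm E\ln|\zeta-z|\ge\ln(1+|z|)-C-\ln\varrho$ and $\|\Pi'(0)\|\le2|a_0|\prod_i(1+|z_i|)$. Applying this inequality to $\mathbf r(Mt_0)$, successively in $\zeta_p,\dots,\zeta_M$, proves Eq. (28).

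It remains to show that, with probability $1-o(1)$, a successful chain starts in a block $p=o(M)$.

### B. Starting a chain

Consider a regular state and an admissible deviation. Let $I$ be the set of particles with speed at most 1. By regularity, for every line in velocity space, at least $cN$ members of $I$ lie at distance $1/2$ or more from it.

Put $x_i=r_i-r_0-\beta v_i$ for all $i$, where the vector $r_0$ and the scalar $\beta$ minimize $\sum_I|x_i|^2$. Admissibility makes $\mathbf r$ orthogonal to what has been subtracted, so
$$X=\max_i|x_i|\ge\|\mathbf r\|/\sqrt N .$$
Also $\omega_{ij}=(v_i-v_j)\wedge(r_i-r_j)$ is unchanged when $r$ is replaced by $x$.

Let $V_i$ be $v_i$ minus the mean velocity in $I$. The sums over $I$ of $V_i$, $x_i$ and $V_i\cdot x_i$ all vanish. The two brackets in
$$\omega_{ij}=(V_i\wedge x_i+V_j\wedge x_j)-(V_i\wedge x_j+V_j\wedge x_i)$$
are therefore orthogonal under summation over $I\times I$. Expanding the square of the second gives
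$$\sum_{I\times I}|\omega_{ij}|^2\ge2\sum_{I\times I}|V_i\wedge x_j|^2+2\Big\|\sum_IV_i\otimes x_i\Big\|^2\ge cN\sum_I|x_j|^2 .\tag{29}$$

We deduce that at least $cN$ pairs with $j\in I$ have $|\omega_{ij}|\ge X/\ln^2N$. If $\sum_I|x_j|^2\ge NX^2/\ln^2N$, this follows from Eq. (29), since $|\omega_{ij}|\le4X$ on $I\times I$. Otherwise all but $o(N)$ members of $I$ have $|x_j|\le X(\ln N)^{-3/4}$. Take $i$ with $|x_i|=X$. For $cN$ of these members $|(v_i-v_j)\wedge x_i|\ge X/2$, while $|(v_i-v_j)\wedge x_j|=o(X)$.

For all these pairs $1/(2\ln^2N)\le|g|\le C\sqrt{\ln N}$. By Eq. (9) and the monotonicity of $\|\mathbf r\|$, soft collisions with $|Q(r_i-r_j)|\ge\|\mathbf r(0)\|/N$ occur at a total rate of at least $c/\ln^2N$.

Suppose one occurs in the first half of the last unit of time of a block. Its partners each collide at rate at most $C\sqrt{\ln N}$, and if they avoid further collisions in the block it is movable. The vector (27) then has norm at least $\|\mathbf r(0)\|/N$, and one partner leaves with speed at most 2. We call such a collision a *seed*. In each block, given the past, the probability that a seed or an irregular state occurs is at least $N^{-o(1)}$.

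### C. Continuing a chain

Suppose that at the end of a block we have at most $\lceil\ln^2N\rceil$ partial chains. Their last collisions are distinct, and each has an outgoing particle of speed at most 2. Mark both partners of these collisions, and during the next block mark every particle that collides with a marked one.

We couple the marked particles to independent Boltzmann trees with the same initial velocities, for as long as the state is regular. The mean number of marked particles is at most $C\ln^2N\,e^{Ct_0\sqrt{\ln N}}=N^{o(1)}$. It thus exceeds $N^{4\gamma}$ with probability at most $N^{-4\gamma+o(1)}$. Until that happens, the empirical distribution of the unmarked particles is within $2N^{-20\gamma}$ of $\varphi$ in $\mathcal W_1$.

Choose partners from an optimal coupling of these two distributions. When the two partner velocities differ by at most $N^{-10\gamma}$, let gas and tree collide simultaneously, with the same $\sigma$, at the smaller of their two rates. Any other collision of a marked particle or tree particle counts as a failure.

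At fixed $\sigma$ a collision is an isometry of $(v,v_*)$. Each matched collision therefore increases the sum of the squared velocity differences by at most $N^{-20\gamma}$, and all differences stay below $N^{-8\gamma}$. The failure rate per marked particle, including collisions with other marked particles, is at most $N^{-8\gamma+o(1)}$. In total the coupling fails with probability at most $N^{-3\gamma}$.

When it holds, each fast path in the tree of the slow outgoing particle extends that particle's chain by a distinct movable collision. Since marked particles never meet, only this one path contributes to $\psi_{q+1}$. The margins built into the definition of a fast path absorb the velocity differences. Per particle, the position part of $\psi_{q+1}$ is thus at least $e^{\lambda't_0}$ times the norm of $\psi_q$. The new collision has $|g|\le4$ and again an outgoing speed at most 2.

Start from one seed, and let $Y_k$ be the number of chains kept after $k$ further blocks, at most $\lceil\ln^2N\rceil$. Put $Y_k=\infty$ once an irregular state has occurred. By Eq. (24) there is $b>0$, independent of $N$, with $\mathrm E\,e^{-b\mathcal N}\le e^{-3b/2}$. For $Y_k\ge1$ it follows that
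$$\mathrm E[e^{-bY_{k+1}}\mid\text{past}]\le e^{-b/2}e^{-bY_k}+2N^{-3\gamma}.$$

Let $\pi_k$ be the probability of extinction at age $k$. Let $a_k$ be the expectation of $e^{-bY_k}$, restricted to no earlier extinction. Then
$$a_0=e^{-b},\qquad \pi_k\le a_k,\qquad a_{k+1}\le e^{-b/2}(a_k-\pi_k)+2N^{-3\gamma}.$$
Hence the attempt dies within $M$ blocks with probability at most $e^{-b}+O(N^{-\gamma})$. It dies at an age between $\ln^2N$ and $M$ with probability $O(N^{-\gamma})$.

After each extinction we wait for a new seed. With probability $1-o(1)$ we need at most $\ln N$ attempts, every wait is shorter than $N^\gamma$ blocks, and every failed attempt is shorter than $\ln^2N$ blocks. Irregular states are excluded by Eq. (10). So with probability $1-o(1)$ there is a successful chain from a block $p\le2N^\gamma\ln N=o(M)$.

The event that $p$ is the first such block is determined by $\mathcal H_p$, because $\mathcal H_p$ increases with $p$. We use Eq. (28) on these events, and the monotonicity of $\|\mathbf r\|$ on the remainder. This gives
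$$\mathrm E\ln\frac{\|\mathbf r(Mt_0)\|}{\|\mathbf r(0)\|}\ge M(\lambda't_0-C)-o(M),$$
uniformly in the admissible initial deviation.

The velocities are stationary and admissibility is preserved, so we can add this estimate over successive intervals of length $Mt_0$ at fixed $N$. Thus $\lambda_N\ge\lambda'-C/t_0-o(1)$. Since $t_0$ can be taken arbitrarily large,
$$\liminf_{N\to\infty}\lambda_N\ge\lambda_*-CL\sqrt\delta .\tag{30}$$
Equations (26) and (30) prove Eq. (3) for any $\kappa<\alpha/2$.

## VII. Perturbation in the density

Equation (18) gives $\lambda_*=(L-\ell_\theta)/\ell_s$. Along the curve $\Sigma=0$ we have $s\,d\ell_s+\theta\,d\ell_\theta=0$. Let a superscript $0$ denote values at $(s_0,0)$, and put
$$\Delta=(\ell^0_{s\theta})^2/\ell^0_{ss}-\ell^0_{\theta\theta}.$$
On this curve
$$\ell_\theta=\ell^0_\theta-\Delta\theta+O(\theta^2),\qquad \ell_s=\ell_s^0+\frac{\Delta\theta^2}{2s_0}+O(\theta^3).$$
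Inserting $\theta_*=\ell^0\vartheta+O(\vartheta^2)$ and $\ell^0=s_0\ell^0_s$, we find
$$w=\frac{s_0}{\bar\nu\ell^0},\qquad b_0=-\ell_\theta^0,\qquad b_1=\tfrac12\ell^0\Delta .\tag{31}$$
Higher coefficients follow in the same way from higher derivatives of $\ell$.

First order perturbation theory for Eq. (13) gives
$$b_0=\overline{\ln\frac{|Qe|}{\nu(v)+s_0}}-\gamma_{\rm E}.\tag{32}$$
Here $\gamma_{\rm E}$ is Euler's constant, and the bar averages over one step of the stationary chain $P$ of Sec. III. For disks $|Qe|=|g\wedge e|/\cos\phi$. In that case $w$ and $b_0$ are the quantities estimated numerically in Eq. (1).

To interpret $b_1$, let $X_m=\sum_{i=1}^m\ln(\tau_i|Q_ie_i|)$ be the accumulated logarithmic stretching, with paths weighted by $e^{-s_0t_m}$. The convergence in Eq. (15) is uniform for complex parameters, so we may differentiate $m^{-1}\ln T^m1$ twice. This gives
$$\Delta=\min_\beta\lim_{m\to\infty}m^{-1}\,\mathrm{Var}(X_m-\beta t_m).$$
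Given all velocities and normals, the flight times are independent exponential variables. For a unit exponential variable $\tau$ we have $\mathrm{Var}(\ln\tau-\beta\tau)=\pi^2/6-2\beta+\beta^2\ge\pi^2/6-1$. A variance is at least the mean conditional variance, so
$$b_1\ge\tfrac12\,\ell^0\,(\pi^2/6-1)>0 .\tag{33}$$
This completes the proof of Eq. (4). For disks, the numerical values of Ref. [4] give $\ell^0\approx0.74$, and the bound is then about $0.24$.

Equation (17) also bounds $w$ in any dimension. Take $A=1+\beta(|v|^2-d)$, which is a collision invariant. The Gaussian integrals give
$$e^{\ell(s,0)}\le\frac{1+\beta+(2d+\frac74)\beta^2+(1+2d\beta^2)\,s/\bar\nu}{2\,[1+\beta+(d+\frac34)\beta^2]}\equiv p+q\,\frac s{\bar\nu}.$$
It follows that $w\ge w'$ whenever $\ln(qw')+p/(qw')\le1$.

For $d=2$ and $\beta=1/5$ we have $(p,q)=(143,116)/262$, which gives $w\ge4.73$, consistent with Eq. (1). For $d=3$ and $\beta=1/8$ we have $(p,q)=(319,280)/606$, which gives $w\ge4.58$.

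## VIII. Discussion

Under molecular chaos, one density independent operator determines the largest Lyapunov exponent to all orders in $1/|\ln\tilde n|$, for disks and spheres alike. The interference terms omitted in Ref. [4] enter the generalized Boltzmann equation at order $\vartheta^2$. Our bounds show that they do not affect the exponent at any order in $\vartheta$, which justifies the pulled front assumption to that accuracy. By Eq. (33), the remainder in the two-term formula is positive at low density and is of order $\vartheta$ exactly.

Several questions remain. We have not derived molecular chaos from Newtonian dynamics, so recollisions and spatial fluctuations lie outside the result. The exponent $\kappa$ and the radius of convergence have not been estimated, and we have not evaluated $b_0$ or $b_1$ numerically. Our proof gives no rate in $N$, although results for other fronts [18] suggest a correction of order $1/\ln^2N$. Finally, the sheared gas of Ref. [4] is not covered. It would require control of the nonequilibrium steady state and a replacement for the monotonicity used in Sec. VI.
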